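\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\biboptions{numbers,sort&compress}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathcal C}
\newcommand{\Pow}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pol}{^{\triangleright}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}

\title{The isomorphism type of the poset of compatible locally quasi-convex topologies on a locally compact abelian group}
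\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C(G)$ denote the poset of locally quasi-convex group topologies
compatible with a locally compact abelian group $G$. We classify these
posets: $\C(G)$ and $\C(H)$ are order-isomorphic if and only if the
Pontryagin duals of $G$ and $H$ are locally isomorphic. Equivalently,
$G$ and $H$ are closed cocompact subgroups of one locally compact
abelian group. Moreover, unless $\widehat G$ has an open subgroup of
finite exponent, every order isomorphism $\C(G)\to\C(H)$ is induced by a
local isomorphism of the duals, which is unique up to sign. For example,
the posets $\C(\Z^n)$ and $\C(\Z(p^\infty)^n)$, which all have the same
cardinality and width, are pairwise non-isomorphic, and their
automorphism groups are $\mathrm{GL}_n(\R)/\{\pm1\}$ and
$\mathrm{GL}_n(\Q_p)/\{\pm1\}$. The results hold in ZFC and require no
countability assumption.
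\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

The Mackey theory of abelian groups, begun in \cite{CMT99}, studies the
locally quasi-convex topologies that produce a prescribed group of
continuous characters. For a locally compact abelian (LCA) group $G$,
the topologies with character group $\widehat G$ form a complete lattice
$\C(G)$, running from the Bohr topology to the given one. We determine
how much of $G$ this lattice remembers.

Earlier results show that it forgets a good deal. Au{\ss}enhofer,
Dikranjan, and Mart\'in-Peinador \cite{ADMP15} proved that, for a
discrete group $D$ of infinite rank, $\C(D)$ and the poset of filters on
$D$ embed into each other. Au{\ss}enhofer and Dikranjan
\cite[Theorem C]{AD20} found isomorphisms
\begin{equation}\label{eq:AD}
 \C(\R^n\times L)\cong\C(\Z^n\times(L/K))
\end{equation}
for $K$ compact and open in $L$, and asked for a comparison of the sizes
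of the posets attached to the powers of $\Z$ and of the Pr\"ufer groups.
Huang \cite{Huang} answered these questions by showing that the
cardinality and the width of $\C(D)$ equal $2^{2^{|D|}}$ for all
infinite discrete $D$. These invariants therefore cannot separate
discrete groups of the same cardinality.

A \emph{local homomorphism} between topological abelian groups is a
continuous map $f$, defined on a zero-neighborhood $O$, such that
$f(x+y)=f(x)+f(y)$ whenever $x,y,x+y\in O$. We identify local
homomorphisms that agree near zero. The invertible ones are the
\emph{local isomorphisms}.

\begin{maintheorem}\label{main:class}
For LCA groups $G$ and $H$, the following are equivalent.
\begin{enumerate}
\item[(i)] The posets $\C(G)$ and $\C(H)$ are isomorphic.
\item[(ii)] The groups $\widehat G$ and $\widehat H$ are locally
isomorphic.
\item[(iii)] Some LCA group contains both $G$ and $H$ as closed
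cocompact subgroups.
\end{enumerate}
\end{maintheorem}

The implication (ii)$\Rightarrow$(i) extends \eqref{eq:AD} and is
elementary: a local isomorphism $f:\widehat G\to\widehat H$ transports
equicontinuous sets and so induces an order isomorphism
$f_*:\C(G)\to\C(H)$. The main case of the converse follows from a
stronger statement.

\begin{maintheorem}\label{main:rigid}
Let $G$ and $H$ be LCA groups, and suppose that $\widehat G$ has no open
subgroup of finite exponent. Every order isomorphism $\C(G)\to\C(H)$ has
the form $f_*$ for a local isomorphism $f:\widehat G\to\widehat H$, and
$f$ is unique up to sign.
\end{maintheorem}

Finite sets of characters are invisible in $\C(G)$, so the points of
$\widehat G$ cannot be recovered one at a time. We recover instead the
null sequences of $\widehat G$ modulo finite changes. Quotients of this
kind often fail to be rigid. Under the continuum hypothesis,
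$\Pow(\N)/\mathrm{Fin}$ and the Calkin algebra both have nontrivial
automorphisms \cite{FGVV}. In our setting, an equation involving
infinitely many copies of a shift holds exactly on all but finitely many
copies. This forces an order isomorphism to be definable on a
sufficiently large set. A comparable ZFC rigidity theorem is known for
the symmetric group modulo the finitary permutations \cite{ACM}. For
rigidity theorems on lattices of vector topologies, see \cite{Aoyama}.

Several of our tools are adapted from earlier work. Recovering addition
from graphs in a lattice is the method of Baer \cite{Baer} and von
Neumann \cite{vN}. Dense homomorphisms to $c_0(\T)$ are useful because of
the role of that group in the Mackey problem \cite{DMT14}, and we find
them by Kaufman's category method \cite{Kaufman}. The recursion in
Lemma~\ref{lem:select} refines the one in \cite[Section 3]{Huang}, and
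Lemma~\ref{lem:additive} follows the lifting technique for definable maps
on $\Pow(\N)/\mathrm{Fin}$ \cite{Vel}.

Section~\ref{sec:order} shows that order isomorphisms preserve certain
direct sums. Section~\ref{sec:null} constructs the induced map on null
sequences, and Section~\ref{sec:local} derives Theorem~\ref{main:rigid}.
Theorem~\ref{main:class} is completed in Section~\ref{sec:class}, and
Section~\ref{sec:cons} gives examples. When $\widehat G$ has an open
subgroup of finite exponent, we classify the posets but do not describe
all isomorphisms between them.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\dots\}$ and $\T=\R/\Z$. The distance from $t\in\T$ to
zero is $\norm t$, and $\T_+=\{t:\norm t\le1/4\}$. The polar $U\pol$
consists of the characters mapping $U$ into $\T_+$. If
$t,2t,\dots,kt\in\T_+$, then $\norm t\le1/(4k)$. Hence a set of characters
is equicontinuous exactly when it lies in the polar of a
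zero-neighborhood. ``Almost all'' means all but finitely many, and $=^*$
is equality in almost all coordinates.

\subsection{Principal topologies and local isomorphisms}

Let $G$ be LCA. For relatively compact $S\subseteq\widehat G$ put
$q_S(g)=\sup_{\chi\in S}\norm{\chi(g)}$, with $q_\varnothing=0$. Let $[S]$
be the join of the Bohr topology and the topology defined by $q_S$. We
call such topologies \emph{principal}.

The topology of $G$ is the greatest member of $\C(G)$ \cite{CMT99}. Thus
$\C(G)$ is a complete lattice whose joins are the usual joins of
topologies. We denote its least element by $0$. For $a\in\C(G)$ we have
$[S]\le a$ if and only if $S$ is $a$-equicontinuous. In particular,
$[S]=0$ if and only if $S$ is finite \cite[Section 2.2]{Huang}. Each $a$
is the directed join of the principal elements below it. If $[S]$ is
below a directed join, then $\{q_S\le1/4\}$ is a zero-neighborhood for
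some member, so $[S]$ is below that member. Therefore $\C(G)$ is an
algebraic lattice whose compact elements are the principal ones. Order
isomorphisms preserve principal elements, and any isomorphism between the
posets of principal elements extends uniquely.

\begin{proposition}\label{prop:easy}
Conditions (ii) and (iii) of Theorem~\ref{main:class} are equivalent. A
local isomorphism $f:\widehat G\to\widehat H$ induces a unique order
isomorphism $f_*:\C(G)\to\C(H)$ such that $f_*[S]=[f(S)]$ for all $S$
in a sufficiently small zero-neighborhood.
\end{proposition}

\begin{proof}
Under (iii), $\widehat G$ and $\widehat H$ are quotients of one group by
discrete subgroups, which gives (ii). Given $f$, let $Z$ be the group
$\widehat G\times\widehat H$, with the graphs of $f$ over small
zero-neighborhoods as a base at zero. Then $Z$ is LCA, and both
projections are quotient maps with discrete kernel. So $G$ and $H$ are
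closed and cocompact in $\widehat Z$.

Let $\lambda:Z\to\widehat G$ be the projection. We claim that
$[T]\le[S]$ in $\C(\widehat Z)$ if and only if
$[\lambda T]\le[\lambda S]$ in $\C(G)$. The forward implication follows
by restriction to $G$. For the converse, let $h_i\to0$ in $[S]$, and
write $h_i=g_i+c_i$ with $g_i\in G$ and $c_i$ in a fixed compact set.
Every subnet has a subnet along which $c_i$ converges. The limit vanishes
on $\ker\lambda$, so it lies in $G$ and may be absorbed into $g_i$. Now
$c_i\to0$ uniformly on compact sets. Thus $g_i\to0$ in $[\lambda S]$,
hence in $[\lambda T]$, and $h_i\to0$ in $[T]$. This proves the claim.

Relatively compact sets lift along $\lambda$, so
$\C(G)\cong\C(\widehat Z)\cong\C(H)$. The composite is the required map.
It is unique because cutting $S$ into finitely many pieces and
translating them near zero does not change $[S]$.
\end{proof}

Every LCA group has an open subgroup $\R^n\times K$ with $K$ compact, and
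so is locally isomorphic to $\T^n\times K$. We may therefore work with
compact duals. \emph{From now on, $X$ and $Y$ are compact abelian groups,
$D$ is the discrete dual of $X$, and $L(X)=\C(D)$.} Elements of $X$ are
regarded as characters of $D$.

\subsection{Equicontinuous sets and null sequences}

For $S\subseteq X$ and $\chi\in X$, put
\[
 |\chi|_S=\inf\{k\ge0:\norm{\chi(d)}\le kq_S(d)\text{ for all }d\in D\}
 \in[0,\infty].
\]
The sets $B_k(S)=\{\chi:|\chi|_S\le k\}$ are compact, symmetric and
$[S]$-equicontinuous, and $B_k(S)+B_l(S)\subseteq B_{k+l}(S)$.

\begin{lemma}\label{lem:balls}
We have $[T]\le[S]$ if and only if $(T-T)\cap O\subseteq B_k(S)$ for some
$k$ and some zero-neighborhood $O$ in $X$. In that case finitely many
translates of $B_k(S)$ cover $T$.
\end{lemma}

\begin{proof}
Total boundedness of $T$ gives the last assertion and the sufficiency.
Let $[T]\le[S]$. Choose $\eps>0$ and a Bohr zero-neighborhood $V$ such
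that $q_{T-T}\le1/8$ on $V\cap\{q_S\le2\eps\}$. The set
$U=\{q_S\le\eps\}$ lies in $F+V$ for a finite $F\subseteq U$. Let $O$
consist of the $\chi$ with $\norm{\chi(d)}\le1/8$ for $d\in F$. Then
$(T-T)\cap O\subseteq U\pol$. If $\chi\in U\pol$ and $q_S(d)\le\eps/k$,
then $\norm{\chi(d)}\le1/(4k)$. It follows that $|\chi|_S\le1/(2\eps)$.
\end{proof}

For a closed subgroup $K$ we have $B_k(K)=K$ for $k\ge1$. Hence
$[K]\wedge[K']=[K\cap K']$, and $[K]\le[K']$ if and only if $K\cap K'$ is
open in $K$. If $nS=\{0\}$ with $n\ge1$, the nonzero values of $q_S$ are
at least $1/n$, and therefore
\begin{equation}\label{eq:bounded}
 [S]=\bigl[\,\overline{\langle S\rangle}\,\bigr].
\end{equation}

Call $[S]$ \emph{small} if $\overline S$ is metrizable. Then $(D,q_S)$ is
separable and each $B_k(S)$ is metrizable, so all closed
$[S]$-equicontinuous sets are metrizable. Finite joins of small elements,
and principal elements below small ones, are small.

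Let $c_0(X)$ be the group of null sequences in $X$, and let $N(X)$ be its
quotient by $=^*$. A sequence and its class are denoted by the same
letter. In $[w]$, $q_w$ and similar expressions, a sequence stands for
its set of terms. For $a\in L(X)$ put
\[
 N(a)=\{w\in N(X):[w]\le a\}.
\]
Then $N(a\wedge b)=N(a)\cap N(b)$. By Lemma~\ref{lem:balls}, a null
sequence $w$ lies in $N([S])$ if and only if $\limsup|w_n|_S<\infty$. In
particular, $N([K])=N(K)$ for closed subgroups $K$. Since
$c_0(X)=\operatorname{Hom}(D,c_0(\T))$ and $c_0(\T)$ is divisible,
\emph{null sequences lift along continuous epimorphisms of compact
abelian groups}.

For a product $P=\prod_{i\in I}P_i$ and $J\subseteq I$, we write $P_J$ for
the subgroup of elements supported in $J$.

\begin{lemma}\label{lem:test}
Let $b=[S]\in L(X)$.
\begin{enumerate}
\item[(a)] If $a$ is below a small element and $N(a)\subseteq N(b)$, then
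$a\le b$.
\item[(b)] Let $P$ be a product of compact metrizable groups and
$g:P\to X$ a local homomorphism. If $g$ maps $N(P_J)$ into $N(b)$ for each
countable $J$, then $g$ maps a zero-neighborhood into some $B_k(S)$.
\item[(c)] If $K\le X$ is closed and $N(K)\subseteq N(b)$, then
$[K]\le b$.
\item[(d)] A local homomorphism between compact groups is determined by
the map it induces on null sequences.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $[T]\le a$ and $[T]\not\le b$. As $T-T$ is metrizable,
Lemma~\ref{lem:balls} gives a null sequence with
$w_k\in(T-T)\setminus B_k(S)$. It lies in $N(a)\setminus N(b)$.

(b) There are $k$ and a finite $J$ with
$g(P_{I\setminus J})\subseteq B_k(S)$. Otherwise, as $B_k(S)$ is closed,
we could choose $x_k$ with pairwise disjoint finite supports and
$g(x_k)\notin B_k(S)$, contrary to the hypothesis. On $P_J$ the assertion
follows from first countability. Add the two bounds.

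Embedding the dual in a divisible group shows that each compact abelian
group is a quotient of a product as in (b). This gives (c), and the case
$S=\varnothing$ gives (d).
\end{proof}

\subsection{A ring of matrices}

Consider the integer matrices $r=(r_{nj})_{n,j\in\N}$ with finitely
supported rows and $\sup_j\sum_n|r_{nj}|<\infty$. Let $R$ be the ring of
these matrices modulo those with finitely many nonzero entries. It is
torsion-free. The formula $(wr)_j=\sum_nr_{nj}w_n$ makes $N(X)$ a right
$R$-module, and every $N(a)$ is a submodule.

For $B\subseteq\N$, let $\pi_B$ be the diagonal matrix with diagonal
$1_B$. We identify a finite-to-one map $h:\N\to\N$ with the matrix given
by $(wh)_j=w_{h(j)}$, so that composition becomes multiplication. The
elements $h\pi_B$ generate $R$ additively. For an injection $\iota$ with
transpose $\iota^*$, we have $\iota^*\iota=1$ and
$\iota\pi_B\iota^*=\pi_{\iota(B)}$.

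\begin{lemma}\label{lem:ring}
\begin{enumerate}
\item[(a)] Let $J\ne0$ be a right ideal with $\pi_BJ\subseteq J$ for all
$B$. Then $\pi_BJ=k\pi_BR$ for some infinite $B$ and some $k\ge1$.
\item[(b)] The center of $R$ is $\Z$.
\item[(c)] A ring endomorphism $\alpha$ of $R$ fixing every $\pi_B$ is
conjugation by a diagonal matrix with entries $\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $r\in J$ has infinitely many entries equal to $l\ne0$.
Rows and columns are finite, so we can select such positions $(n_i,j_i)$
with $r_{n_ij_{i'}}=0$ for $i\ne i'$. Multiplying on the left by
$\pi_{B'}$, where $B'=\{n_i:i\in\N\}$, and moving columns gives
$l\pi_{B'}\in J$. Now choose $k\ge1$ least such that $k\pi_B\in J$ for some
infinite $B$. If some $r\in\pi_BJ$ were not in $kR$, we would get
$l\pi_{B'}\in J$ with $B'\subseteq B$ infinite and $k\nmid l$. Then
$\gcd(k,l)$ would contradict minimality.

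(b) Let $h$ be finite-to-one. We first show that
\begin{equation}\label{eq:support}
 \pi_Bx=x\pi_{h^{-1}(B)}\text{ for all }B
 \quad\Longrightarrow\quad x=h\eps\text{ with }\eps\text{ diagonal}.
\end{equation}
Otherwise $x$ has infinitely many nonzero entries $(n_i,j_i)$ with
$n_i\ne h(j_i)$. After thinning out, $B=\{n_i:i\in\N\}$ contains no
$h(j_i)$, and the equation fails for $B$. In particular, a central element
is diagonal. It commutes with $\varsigma(j)=j+1$, so its diagonal is
eventually constant.

(c) By \eqref{eq:support}, $\alpha(h)=h\eps_h$ for an integer sequence
$\eps_h$. We have $\eps_{hh'}=^*(\eps_h\circ h')\eps_{h'}$, and if $h=h'$
on $B$, then $\eps_h=^*\eps_{h'}$ on $B$. Since $\varsigma$ has a left
inverse, $\eps_\varsigma(j)=\pm1$ for almost all $j$. After conjugating by
a diagonal sign matrix we may assume $\eps_\varsigma=1$.

Given a partition of $\N$ into finite intervals, let $\ell$ send each
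integer to the first point of its interval. Then $\ell$ is the identity
on first points, and $\ell\varsigma=\ell$ off last points. Hence
$\eps_\ell=^*1$. For any $h$, every infinite set has an infinite subset on
which $\ell h=\ell$ for a suitable partition, and there $\eps_h=^*1$. So
$\eps_h=^*1$ for all $h$, and $\alpha$ is the identity.
\end{proof}

\subsection{Free sequences and Kronecker tuples}

\begin{definition}
A sequence $x$ in $X$, not necessarily null, is \emph{free over}
$S\subseteq X$ if for every $\eps>0$ there is $n_0$ with the following
property. For each finitely supported $t\in\T^\N$ vanishing on
$[1,n_0]$, some $d_t\in D$ satisfies
\[
 q_S(d_t)\le\eps,\qquad\sup_n\norm{x_n(d_t)-t_n}\le\eps.
\]
A sequence is \emph{free} if it is null and free over $\varnothing$.
\end{definition}

Both properties pass to subsequences and to nonzero integer multiples.

\begin{lemma}\label{lem:select}
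Let $\chi_\alpha\to0$ be a net with $|k\chi_\alpha|_S\to\infty$ for each
$k\ge1$. Then $(\chi_{\alpha_n})$ is free over $S$ for some
$\alpha_1<\alpha_2<\cdots$.
\end{lemma}

\begin{proof}
Let $U$ be an $[S]$-zero-neighborhood and $l\in\N$. We claim that
$\chi_\alpha(U)$ is eventually $1/l$-dense in $\T$. Each $t$ with
$\norm{l!\,t}\ge1/4$ has order greater than $l$. By compactness, there is
$k$ such that $\{0,t,\dots,kt\}$ is $1/l$-dense for all these $t$. Choose
an $[S]$-zero-neighborhood $V$ with $jV\subseteq U$ for $j\le k$. By
Lemma~\ref{lem:balls}, eventually $l!\chi_\alpha\notin V\pol$. This proves
the claim.

Choose $x_n=\chi_{\alpha_n}$ and finite sets $F_n\subseteq D$ recursively.
The claim allows us to make $x_n(F_n)$ $2^{-n}$-dense, with
$q_S(d)\le2^{-n}$ and $\norm{x_j(d)}\le2^{-n}$ for $d\in F_n$ and $j<n$.
As the net is null, we can also have $\norm{x_n(d)}\le2^{-j}$ for
$d\in F_j$ and $j<n$. Given $t$, add up suitable elements of the $F_n$,
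one for each $n$ in the support of $t$. All errors are at most
$2^{-n_0}$.
\end{proof}

Taking $S=\varnothing$, we see that if $N(a)$ is torsion-free, every
nonzero element of $N(a)$ has a free subsequence.

\begin{lemma}\label{lem:free}
If a null sequence $v$ is free over $S$, then $r\mapsto vr$ is injective
on $R$, and $N([S]\vee[v])=N([S])\oplus vR$.
\end{lemma}

\begin{proof}
Let $r\ne0$ have column sums of absolute values at most $C$. Given $\eps$
and its $n_0$, infinitely many nonzero columns $j$ are supported beyond
$n_0$. For each, choose $t$ with $(tr)_j=1/2$. Then
$\norm{(vr)_j(d_t)}\ge1/2-C\eps$ and $q_S(d_t)\le\eps$. Hence
$vr\notin N([S])$.

Now let $w\in N([S]\vee[v])$. We may assume $|w_j|_{S\cup v}\le C$ for all
$j$, where $C\ge1$. Take $\eps=1/(100C)$ and its $n_0$, and let $T$ be the
group of finitely supported $t$ vanishing on $[1,n_0]$. Fix $j$ and put
$h(t)=w_j(d_t)$. The element $h(t)+h(t')-h(t+t')$ has a real lift
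$c(t,t')$ of absolute value at most $0.03$. Being this small, the lifts
satisfy
\[
 c(t,t')+c(t+t',t'')=c(t',t'')+c(t,t'+t'').
\]
As in the usual stability argument (cf.\ \cite{Kazhdan}), let $\beta(t)$
be an invariant mean of $c(t,\cdot)$. Then $h_0=h-\beta$ is a homomorphism
$T\to\T$ within $0.03$ of $h$, and
$\norm{h_0(t)}\le C\sup_n\norm{t_n}+0.04$. So $h_0$ maps the ball of radius
$1/(5C)$ into $\T_+$. It is therefore continuous, and
\[
 h_0(t)=\sum_{n>n_0}r_{nj}t_n,\qquad\sum_n|r_{nj}|\le2C,
\]
where $r_{nj}=0$ for $n\le n_0$. Since $w_j(d_t)\to0$ for every $t$, we
have $\limsup_j\norm{r_{nj}s}\le0.03$ for all $n$ and $s\in\T$. The entries
are bounded, so each row is finitely supported. Thus $r\in R$.

The character $\chi_j=w_j-(vr)_j$ satisfies $|\chi_j|_{S\cup v}\le3C$ and
$\norm{\chi_j(d_t)}\le0.05$ for $t\in T$. Let $U$ be the
$[S]$-zero-neighborhood given by $q_S(d)\le\eps$ and
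$\norm{v_n(d)}\le\eps$ for $n\le n_0$. As $v$ is null, each $d\in U$ has
$q_{S\cup v}(d-d_t)\le2\eps$ for some $t\in T$. Hence
$\norm{\chi_j(d)}\le0.11$. All $\chi_j$ lie in $U\pol$, so
$w-vr\in N([S])$.
\end{proof}

In particular, $N([v\pi_B])=v\pi_BR$ for free $v$ and all $B\subseteq\N$.

A tuple $(u^1,\dots,u^k)$ of null sequences is \emph{Kronecker} if the
evaluation map $D\to c_0(\T)^k$ has uniformly dense image. Each entry is
then free over the terms of the others. The property survives deleting,
negating or interleaving entries, splitting an entry into disjoint
subsequences, and adding $u^ir$ to $u^j$ for $i\ne j$. If $u$ is Kronecker
and the columns of $r$ are nonzero with disjoint supports, then $ur$ is
Kronecker. By Lemmas~\ref{lem:test}(a) and~\ref{lem:free}, it follows that
$N(a)$ contains a Kronecker sequence whenever $0\ne a\le[u]$.

\begin{lemma}\label{lem:generic}
If $X$ has infinite exponent, it has a closed metrizable subgroup $X_0$ of
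infinite exponent. For each Kronecker tuple $\mathbf u$, possibly empty,
and each $w\in c_0(X)$, the tuple $(\mathbf u,w+z)$ is Kronecker for
comeager many $z$ in the Polish group $c_0(X_0)$ with its uniform metric.
\end{lemma}

\begin{proof}
Embed a countable subgroup of $D$ of infinite exponent in a countable
divisible group, and extend the embedding to $D$. The dual of the image
serves as $X_0$.

Let $\Gamma$ be the countable group generated by the terms of
$\mathbf u$. If $\chi_1,\dots,\chi_l$ are $\Z$-linearly independent modulo
$\Gamma$, then $(\mathbf u,\chi_1,\dots,\chi_l)$ maps $D$ densely into
$c_0(\T)^k\times\T^l$. Indeed, the closure $H$ of the image projects onto
$c_0(\T)^k$ by a closed map. If $H$ did not contain $\T^l$, a nonzero
character of $\T^l$ would agree on $H$ with a continuous character of
$c_0(\T)^k$. The latter is a finite integer combination of coordinates,
contradicting independence.

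Fix $\eps>0$ and a finitely supported target $(\mathbf t,t)$. The set of
$z$ for which some $d$ is mapped within distance less than $\eps$ of the
target is open. Since countably many targets suffice, we need only prove
that it is dense. Let $z^0\in c_0(X_0)$, and let $O$ be an open
zero-neighborhood in $X_0$. Take $n_0$ such that $t_n=0$ and $z^0_n\in O$
for $n>n_0$, and take $l>1/\eps$. Choose $z_n\in z_n^0+O$ for $n\le n_0$
and $y_1,\dots,y_l\in O$ so that the $w_n+z_n$ and the $y_i$ are
independent modulo $\Gamma$. This is possible by Baire's theorem, because
each of the countably many relations holds at most on a coset of a closed
subgroup of infinite index.

Choose $d$ such that $\mathbf u(d)$ approximates $\mathbf t$,
$(w_n+z_n)(d)$ approximates $t_n$ for $n\le n_0$, and every point of $\T$
is within less than $\eps$ of some $y_i(d)$. For the finitely many $n>n_0$
with $\norm{w_n(d)}\ge\eps$, let $z_n$ be a $y_i$ with
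$\norm{(w_n+y_i)(d)}<\eps$. Put the remaining $z_n$ equal to zero. Then $z$
lies in our set, and $z-z^0$ takes values in $O-O$.
\end{proof}

\subsection{Two auxiliary facts}

\begin{lemma}\label{lem:additive}
Let $W$ be a countable discrete abelian group and $z:\Pow(\N)\to W^\N$ a
Baire measurable map. Suppose that $z(A\cup B)=^*z(A)+z(B)$ for disjoint
$A,B$, that $z(A)=^*0$ for finite $A$, and that $z(\N)\ne^*0$. Then there
are increasing sequences $(n_k)$, $(j_k)$ and nonzero $y_k\in W$ such
that, for every $B\subseteq\N$,
\[
 \bigl(z(\{n_l:l\in B\})_{j_k}\bigr)_k=^*(1_B(k)y_k)_k.
\]
\end{lemma}

\begin{proof}
The map $z$ is continuous on a comeager set $\Omega$. There are a
partition of $\N$ into finite intervals $I_k$ and sets $s_k\subseteq I_k$
such that $A\in\Omega$ whenever $A\cap I_k=s_k$ infinitely often
\cite[Theorem 2.2.4]{BJ}. Let $E$ be the union of the even or of the odd
intervals, chosen so that $z(E)\ne^*0$. Let $C$ be the union of the $s_k$
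of the other parity. Then $z'(A)=z(A\cup C)-z(C)$ is continuous on
$\Pow(E)$, and $z'(A)=^*z(A)$.

Apply Baire's theorem to the compact space of disjoint pairs of subsets of
$E$. We get $j_0$, a cofinite $E'\subseteq E$ and disjoint
$A_0,B_0\subseteq E\setminus E'$ such that
\[
 z'(A_0\cup B_0\cup A\cup B)_j=z'(A_0\cup A)_j+z'(B_0\cup B)_j
\]
for all $j\ge j_0$ and disjoint $A,B\subseteq E'$. Consequently
$\mu_j(A)=z'(A_0\cup A)_j-z'(A_0)_j$ is additive on $\Pow(E')$. By
continuity it has finite support. Moreover $(\mu_j(A))_j=^*z(A)$. So
infinitely many supports are nonempty, and each integer belongs to only
finitely many. Choose $j_k$ so that the supports are nonempty and
successive, take $n_k$ in the $k$th support, and put
$y_k=\mu_{j_k}(\{n_k\})$.
\end{proof}

The next lemma is related to the construction of disjoint basic
subgroups in \cite{MM}.

\begin{lemma}\label{lem:decomp}
Every compact abelian group is a finite sum of closed subgroups, each of
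which is metrizable or has the form $\prod_{i\in I}X_i^\N$ with all $X_i$
compact and metrizable.
\end{lemma}

\begin{proof}
By duality, it suffices to find finitely many epimorphisms of $D$, with
trivial common kernel, onto direct sums of a countable group and copies of
the groups $\Q$ and $\Z(p^k)$, $k\le\infty$. Indeed, the summands of finite
multiplicity can be absorbed into the countable part.

Let $A$ be torsion-free of infinite rank $\kappa$, or a $p$-group such that
all $p^nA$ have the same infinite rank $\kappa$. Its divisible hull $E$ has
cardinality $\kappa$. By transfinite recursion choose independent elements
$a_e,a'_e\in A$ for $e\in E$, of order at least that of $e$. The assignment
$a_e\mapsto e$, $a'_e\mapsto a'_e-e$ extends to a homomorphism
$\lambda:A\to E$. Both $\lambda$ and $\mathrm{id}-\lambda$ are onto $E$,
and their common kernel is trivial.

In general, $D$ is a subdirect product of $D/t(D)$ and $D/F$, where $t(D)$
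is the torsion subgroup and $F$ is free with $D/F$ torsion. The group
$D/t(D)$ is countable or of the kind just treated. For a primary component
$T$ of $D/F$, choose $n$ minimizing the rank of $p^nT$, and split off a
maximal $p^n$-bounded summand \cite[\S\S27, 33]{Fuchs}. This summand is a
direct sum of cyclic groups. Its complement has socle $(p^nT)[p]$, so it is
countable or of the kind just treated. Take direct sums over $p$.
\end{proof}

\section{Properties preserved by order isomorphisms}\label{sec:order}

Let $\Phi:L(X)\to L(Y)$ be an order isomorphism. The results of this
section apply equally to $\Phi^{-1}$.

\begin{lemma}\label{lem:torsion}
\begin{enumerate}
\item[(a)] If $N(a)$ is torsion-free and $T$ is infinite with $[T]\le a$,
then $kT$ is infinite for each $k\ge1$.
\item[(b)] If $a$ is small and $N(a)$ is torsion-free, then $N(\Phi a)$ is
torsion-free.
\end{enumerate}
\end{lemma}

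\begin{proof}
(a) Otherwise a translate of an infinite part of $T$ is killed by $k$. By
\eqref{eq:bounded}, $[K]\le a$ for an infinite closed subgroup $K$ with
$kK=0$. But $N(K)\ne0$ by Lemma~\ref{lem:test}(c).

(b) Otherwise \eqref{eq:bounded} gives $[K]\le\Phi a$ for an infinite
closed subgroup $K$ of prime exponent. The principal elements below $[K]$
come from closed subgroups of $K$, and these are direct summands. So for
principal $b<b'\le[K]$ there is a nonzero $c\le b'$ with $b\wedge c=0$. On
the other hand, $N(\Phi^{-1}[K])$ is nonzero by Lemma~\ref{lem:test}(a),
and so contains a free sequence $v$. By Lemma~\ref{lem:free}, $[2v]<[v]$.
If $0\ne c\le[v]$, then $N(c)$ contains some $vr\ne0$, and
$0\ne2vr\in N(c\wedge[2v])$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:small}
Let $a$ be small and $b,c$ principal. If $b\le a\vee c$ and $b\wedge c=0$,
then $b$ is small.
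\end{lemma}

\begin{proof}
Write $a=[S]$, $c=[T]$ and $b=[B]$ with $B$ closed. Choose $O$ and $k$ with
$C=(B-B)\cap O\subseteq B_k(S\cup T)$. Let $E\subseteq D$ be a countable set
containing a $q_S$-dense subset of $\{q_T\le\eps\}$ for each rational
$\eps>0$. Suppose $\chi\in C$ vanishes on $E$. If $q_T(d)\le\eps$, some
$e\in E$ has $q_{S\cup T}(d-e)\le2\eps$, so $\norm{\chi(d)}\le2k\eps$. Thus
$C\cap E^\perp\subseteq B_{2k}(T)$. Since $b\wedge c=0$, the set
$C\cap E^\perp$ is finite. Adding finitely many points to $E$, we get
$E^\perp\subseteq O$ and $C\cap E^\perp\subseteq\{0\}$. Then $E$ separates
the points of $B$, so $B$ is metrizable.
\end{proof}

\begin{definition}
A pair $(a,b)$ of small elements is \emph{split} if $N(a\vee b)$ is
torsion-free and equals $N(a)\oplus N(b)$.
\end{definition}

\begin{proposition}\label{prop:split}
Let $a,b$ be small, with $a\wedge b=0$ and $N(a\vee b)$ torsion-free. The
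following are equivalent.
\begin{enumerate}
\item[(i)] The pair $(a,b)$ is split.
\item[(ii)] Each $(a\vee b)$-equicontinuous set lies in a sum $E_a+E_b$
with $[E_a]\le a$ and $[E_b]\le b$.
\item[(iii)] Every principal $e\le a\vee b$ satisfies
$e\le((e\vee b)\wedge a)\vee b$ and $e\le((e\vee a)\wedge b)\vee a$.
\end{enumerate}
Consequently, if $(a,b)$ is split and $\Phi(a\vee b)$ is small, then
$(\Phi a,\Phi b)$ is split.
\end{proposition}

\begin{proof}
Write $a=[S]$, $b=[T]$ and $C_k=B_k(S)+B_k(T)$. A null sequence $v$ lies in
$N(a)+N(b)$ exactly when it is eventually in some $C_k$. For if
$v_n=\alpha_n+\beta_n$ accordingly, the cluster points of $(\alpha_n)$ lie
in the finite set $B_k(S)\cap B_k(T)$. Moving elements of this set from
$\alpha_n$ to $\beta_n$ makes both sequences null.

Assume (i), and let $[E]\le a\vee b$. Since $E-E$ is metrizable,
$(E-E)\cap O\subseteq C_k$ for some $O$ and $k$. This gives (ii).

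Assume (ii), and let $e=[E]$ with $E\subseteq E_a+E_b$. The set
$E'=E_a\cap(E-E_b)$ satisfies $[E']\le(e\vee b)\wedge a$ and
$E\subseteq E'+E_b$. By symmetry, (iii) follows.

Assume (iii), and suppose $v\in N(a\vee b)\setminus(N(a)+N(b))$. Passing to
a subsequence, we may assume that $v$ eventually leaves each $C_k$. By
diagonalization we may also assume the following, for every integer $m$
and each of the families $(C_k)$, $(B_k(S))$, $(B_k(T))$: the sequence $mv$
either eventually stays in one member or eventually leaves each member.
As $v$ is not torsion, $N(a)$ and $N(b)$ cannot both contain a positive
multiple of $v$. Say $N(b)$ contains none. By Lemma~\ref{lem:select} we may
take $v$ free over $T$.

Write $\{m:mv\in N(a)+N(b)\}=l\Z$, where $l=0$ or $l\ge2$. For
$m\notin l\Z$ and any $\chi\in X$, the sequence $\chi+mv_n$ eventually
leaves each $C_k$. Otherwise $\chi\in C_k$, and $mv_n\in C_{2k}$ infinitely
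often. After a further passage to a subsequence,
\[
 \sum_{i\le n}m_iv_i\notin C_n\quad\text{whenever }
 \sum_{i\le n}|m_i|\le n\text{ and }m_n\notin l\Z.
\]
Hence $vr\in N(a)+N(b)$ forces $r\in lR$: delete the entries of $r$ that
lie in $l\Z$, and consider the last remaining entry of each column.
Lemmas~\ref{lem:free} and~\ref{lem:test}(a) now give
$([v]\vee b)\wedge a\le b\vee[lv]$. By (iii),
$v\in N(b\vee[lv])=N(b)\oplus lvR$. This contradicts Lemma~\ref{lem:free}.

The last assertion follows from (iii) and Lemma~\ref{lem:torsion}(b),
since a split pair has meet zero by Lemma~\ref{lem:test}(a).
\end{proof}

\begin{lemma}\label{lem:anchor}
If $X$ has infinite exponent, then so does $Y$. Moreover, there are a
Kronecker sequence $u$ in $X$ and a free sequence $y$ in $Y$ with
$\Phi[u]\le[y]$.
\end{lemma}

\begin{proof}
Take a Kronecker sequence $u$ in $X$. Lemma~\ref{lem:torsion}, applied to
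$[u]$ and $\Phi[u]$, shows that $Y$ has infinite exponent. Take a Kronecker
sequence $y$ in $Y$, and write $\Phi^{-1}[y]=[S]$. Then $N([S])$ is
torsion-free. If $[S]\wedge[u]\ne0$, a Kronecker sequence in
$N([S]\wedge[u])$ finishes the proof.

Suppose $[S]\wedge[u]=0$. Then $|ku_n|_S\to\infty$ for each $k\ge1$, so we
may assume $u$ free over $S$. For $k,l\ge1$, the set
$\{\chi\in S-S:|k\chi|_u\le l\}$ has finite image under multiplication by
$k$, so it is finite by Lemma~\ref{lem:torsion}(a). Zero is not isolated in
$S-S$. Lemma~\ref{lem:select} therefore gives a sequence $x$ in $S-S$ that
is free over $u$. Also, $u$ is free over $x$.

For $t$ supported far enough out, we can thus make $(x(d),u(d))$ uniformly
close to $(-t,t)$. So $u$ is free over $x+u$, and $c=[x+u]$ satisfies
\[
 c\wedge[u]=0,\qquad c\le[S]\vee[u],\qquad[u]\le[S]\vee c.
\]
By Lemma~\ref{lem:small}, $\Phi c$ is small, and hence so is $\Phi[u]$. Then
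$N(\Phi[u])$ is nonzero and torsion-free, so it contains a free sequence
$y'$. Take a Kronecker sequence in $N(\Phi^{-1}[y'])$.
\end{proof}

\section{The induced map on null sequences}\label{sec:null}

In this section and the next, $X$ has infinite exponent and $X_0$ is as in
Lemma~\ref{lem:generic}. Splitting the sequence from
Lemma~\ref{lem:anchor} into three parts, we fix a Kronecker triple
$(u,v^1,v^2)$ and a free sequence $y$ with
\begin{equation}\label{eq:anchor}
 \Phi([u]\vee[v^1]\vee[v^2])\le[y].
\end{equation}
Put $M_w=N(\Phi[w])$ and $M=M_u$. Then $M$ is a nonzero torsion-free group
and a right $R$-module. Call $v$ \emph{generic} if $(u,v)$ is Kronecker. In
that case $[v]\le[u]\vee[u+v]$ and $[v]\wedge[u+v]=0$, so $\Phi[v]$ is small
by Lemma~\ref{lem:small}. Thus Proposition~\ref{prop:split} transfers split
pairs, in both directions, below any finite join of $[u]$ and elements
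$[v]$ with $v$ generic.

\subsection{A bimodule}

\begin{proposition}\label{prop:bimodule}
The module $M$ is a unital $R$-bimodule, and there is a biadditive map
$N(X)\times M\to N(Y)$, $(w,m)\mapsto w\cdot m$, such that
\[
 (wr)\cdot m=w\cdot(rm),\qquad w\cdot(mr)=(w\cdot m)r.
\]
For generic $v$, the map $m\mapsto v\cdot m$ is a bijection of $M$ onto
$M_v$, and $w\cdot M\subseteq M_w$ for all $w\in vR$.
\end{proposition}

\begin{proof}
Let $w=vr$ with $v$ generic. Both $u$ and $u+w$ are free over $w$. So
$([u],[w])$ and $([u+w],[w])$ are split pairs with the same join, and
$M\oplus M_w=M_{u+w}\oplus M_w$. Hence
\[
 M_{u+w}=\{m+\theta(w)m:m\in M\}
\]
for a unique $R$-linear map $\theta(w):M\to M_w$. As $([u],[u+v])$ is also
split, $\theta(v)$ is bijective.

If $(u,v,v')$ is Kronecker, $w\in vR$ and $w'\in v'R$, then
\begin{equation}\label{eq:add}
 \theta(w+w')=\theta(w)+\theta(w').
\end{equation}
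Indeed, the left side is defined by interleaving $v$ and $v'$, and it takes
values in $M_v\oplus M_{v'}$. In $M\oplus M_v\oplus M_{v'}$, the element
$m+\theta(w+w')m$ lies in $M_{u+w}\oplus M_{v'}$. Its second component is
therefore $\theta(w)m$. By symmetry the third is $\theta(w')m$.

For arbitrary $w\in c_0(X)$, choose $z\in c_0(X_0)$ with $z$ and $w+z$
generic, and consider $\theta(w+z)-\theta(z)$. By
Lemma~\ref{lem:generic} and \eqref{eq:add}, this difference is unchanged
when $z$ is replaced by $z+z'$, for comeager many $z'$. Any two comeager
sets meet, so it does not depend on $z$. By \eqref{eq:add} it equals
$\theta(w)$ where that was already defined, and we call it $\theta(w)$ in
general. Given $w,w'$, choose $z$ and then $z'$ so that $(u,z,z')$ and
$(u,w+z,w'+z')$ are Kronecker. Then \eqref{eq:add} shows that $\theta$ is
additive. It vanishes on finitely supported sequences. Put
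$w\cdot m=\theta(w)m$.

For generic $v$, let $\rho_v(r)=\theta(v)^{-1}\theta(vr)$. If $(u,v,v')$ is
Kronecker, then
\[
 \theta(v)\rho_v(r)+\theta(v')\rho_{v'}(r)
 =(\theta(v)+\theta(v'))\rho_{v+v'}(r),
\]
so $\rho_v=\rho_{v+v'}=\rho_{v'}$. Any two generic sequences admit a common
such $v'$. Hence $\rho=\rho_v$ is independent of $v$. Every $w$ is a
difference of generic sequences, so $\theta(wr)=\theta(w)\rho(r)$ for all
$w$. It follows that $\rho$ is a unital ring homomorphism. Put
$rm=\rho(r)m$.
\end{proof}

\subsection{Definability}

Call $m\in M$ \emph{diagonal} if $\pi_Bm=m\pi_B$ for all $B\subseteq\N$.

\begin{proposition}\label{prop:diagonal}
There is a diagonal $m_1\in M$ with $m_1\pi_B\ne0$ for every infinite $B$.
\end{proposition}

\begin{proof}
Identify the index set with $\N\times\N$, and put $\Pi_A=\pi_{A\times\N}$.
Let $s$ be the finite-to-one map $(i,n)\mapsto(i,\max\{n-1,1\})$. It
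commutes with each $\Pi_A$. For $x\in R$,
\begin{equation}\label{eq:shift}
 xs=sx\ \text{ and }\ x\Pi_{\{i\}}=0\text{ for all }i
 \quad\Longrightarrow\quad x=0.
\end{equation}
To see this, let $x_{(i,n)}$ be the columns of a representing matrix. For
almost all $i$, we have $x_{(i,n)}=sx_{(i,n+1)}$ for \emph{every} $n$. For
each $i$, we have $x_{(i,n)}=0$ for large $n$. So only finitely many
columns are nonzero.

Put $g_1=[v^1]$, $g_2=[v^2]$, $g_3=[v^1+v^2]$ and $g_4=[v^1+v^2s]$. An
\emph{$A$-splitting} is a split pair $(c,c')$ with join $g_1\vee g_2$ such
that
\begin{enumerate}
\item[(1)] each $g_l$ is the join of a split pair $(c_l,c'_l)$ with
$c_l\le c$ and $c'_l\le c'$;
\item[(2)] $[v^1\Pi_{\{i\}}]$ is below $c$ for $i\in A$, and below $c'$ for
$i\notin A$.
\end{enumerate}
With $c_A=[v^1\Pi_A]\vee[v^2\Pi_A]$, the pair $(c_A,c_{\N\setminus A})$ is an
$A$-splitting. We claim it is the only one. For any $A$-splitting, the
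projection of $v^1R\oplus v^2R$ onto $N(c)$ along $N(c')$ is $R$-linear,
and by (1) it preserves each $N(g_l)$. The cases $l=1,2,3$ show that it
sends $v^j$ to $v^jx$ for one $x\in R$, and the case $l=4$ gives $xs=sx$.
By (2) and \eqref{eq:shift}, $x=\Pi_A$. Lemma~\ref{lem:test}(a) proves the
claim.

By Proposition~\ref{prop:split}, $(\Phi c_A,\Phi c_{\N\setminus A})$ is the
unique pair in $L(Y)$ satisfying the same conditions with the parameters
$\Phi g_l$ and $\Phi[v^1\Pi_{\{i\}}]$. There are only countably many
parameters, and by \eqref{eq:anchor} they all lie below $[y]$.

We next encode these conditions. The group $W=\bigcup_kB_k(y)$ is
countable. Indeed, each null sequence in the metrizable set $B_{2k}(y)$ is
eventually in $\langle y_n:n\in\N\rangle$ by Lemma~\ref{lem:free}. So zero
has a countable neighborhood in $B_{2k}(y)$, and finitely many translates
of it cover $B_k(y)$. Each principal element below $[y]$ equals $[S]$ for
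some $S$ contained in a $B_k(y)$. These codes $S$ form a Borel subset of
$\Pow(W)$, and $B_l(S)\subseteq W$ for all $l$.

For $\chi\in W$, the condition $\chi\in B_l(S)$ is Borel in $S$, since it can
be tested on a fixed countable $q_y$-dense subset of $\widehat Y$. For the
same reason, the condition that $z\in W^\N$ is null and lies in $N([S])$ is
Borel in $(z,S)$. Joins are coded by unions. The relation $[T]\le[S]$ says
that $T\subseteq B_l(S)+F$ for some $l$ and finite $F\subseteq W$. By
Proposition~\ref{prop:split}(ii), $([S],[T])$ is split if and only if, for
every $k$, the set $B_k(S)\cap B_k(T)$ is finite and
\[
 B_k(S\cup T)\subseteq B_l(S)+B_l(T)+F
\]
for some $l$ and finite $F\subseteq W$. All these relations are Borel.

Choose $m_0\ne0$ with $\pi_{\N\times\{1\}}m_0=m_0$. Such elements exist
because each injection $\iota$ acts injectively on $M$. The element
$v^1\cdot\Pi_Am_0$ is the component of $v^1\cdot m_0$ in $N(\Phi c_A)$ along
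$N(\Phi c_{\N\setminus A})$. Quantifying existentially over codes, we see
that
\[
 \{(A,z)\in\Pow(\N)\times W^\N:z\text{ represents }v^1\cdot\Pi_Am_0\}
\]
is analytic. By the Jankov--von Neumann theorem
\cite[18.1 and 21.6]{Kechris}, it has a Baire measurable selection
$A\mapsto z(A)$. Since $\Pi_Am_0=0$ for finite $A$,
Lemma~\ref{lem:additive} applies.

Define $\iota(k)=(n_k,1)$ and $\eta(k)=j_k$ from the sequences in that
lemma, and put $m_1=\iota^*m_0\eta$. The lemma says that
$v^1\cdot(\iota\pi_Bm_1)$ and $v^1\cdot(\iota m_1\pi_B)$ are equal, and are
nonzero for infinite $B$. Cancelling $v^1$ and $\iota$ completes the proof.
\end{proof}

\subsection{A central generator}

\begin{proposition}\label{prop:phi}
There is an $R$-linear map $\varphi:N(X)\to N(Y)$ with
$\Phi[v]=[\varphi v]$ for all generic $v$.
\end{proposition}

\begin{proof}
Take a generic $v$, and let $m_1$ be as in Proposition~\ref{prop:diagonal}.
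For increasing $\iota$, the element $\iota^*m_1\iota$ is again diagonal, and
$(v\iota)\cdot(\iota^*m_1\iota)=(v\cdot m_1)\iota$. We may therefore assume
that $x=v\cdot m_1$ is free. Then $r\mapsto m_1r$ is injective.

We have $N(\Phi^{-1}[x])=vJ$ for a nonzero right ideal $J$. For each $B$,
the pair $([x\pi_B],[x\pi_{\N\setminus B}])$ is split, and so is its inverse
image. Since $x\pi_B=(v\pi_B)\cdot m_1$, we have
$\Phi^{-1}[x\pi_B]\le[v\pi_B]$, and likewise for $\N\setminus B$. Hence
$\pi_BJ\subseteq J$. By Lemma~\ref{lem:ring}(a), $\Phi[kv\pi_B]\le[x]$ for
some $k\ge1$ and infinite $B$. Thus $v\cdot k\pi_BM\subseteq xR$, that is,
\[
 k\pi_BM\subseteq m_1R.
\]
Write $k\pi_BM=m_1J'$. The right ideal $J'$ contains $k\pi_B$, equals
$\pi_BJ'$, and satisfies the hypothesis of Lemma~\ref{lem:ring}(a). So
$k\pi_{B'}M=l\,m_1\pi_{B'}R$ for some $l\ge1$ and infinite $B'\subseteq B$.
If $\iota$ enumerates $B'$, multiplication by $\iota^*$ gives
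$kM=l(\iota^*m_1\iota)R$. Choose $m$ with $km=l\,\iota^*m_1\iota$. Since $M$
is torsion-free, $m$ is diagonal and freely generates $M$ as a right
module.

The equation $rm=m\alpha(r)$ now defines a ring endomorphism $\alpha$ of
$R$ fixing each $\pi_B$. By Lemma~\ref{lem:ring}(c), after multiplying $m$
on the right by a diagonal sign matrix we have $rm=mr$ for all $r$. Then
$\varphi w=w\cdot m$ is $R$-linear. For generic $v$ we get
$N(\Phi[v])=(\varphi v)R$, and Lemma~\ref{lem:test}(a) gives
$\Phi[v]=[\varphi v]$.
\end{proof}

\section{The local isomorphism}\label{sec:local}

\subsection{Metrizable subgroups}

\begin{lemma}\label{lem:integrate}
Let $K$ be a compact metrizable abelian group. Every $R$-linear map
$\varphi:N(K)\to N(Y)$ is induced by a local homomorphism $K\to Y$.
\end{lemma}

\begin{proof}
We use $R$-linearity in the following form. To each countable null family
in $K$, the map $\varphi$ assigns a null family in $Y$ with the same
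indices. It is defined up to finitely many terms and is compatible with
passing to subfamilies. Suppose the original family satisfies a list of
linear relations with bounded sums of absolute coefficients, each index
occurring in finitely many of them. Then its image satisfies almost all of
these relations.

Fix an invariant metric on $K$, and write $|x|$ for the distance to zero.
Let $S_j\ni0$ be a finite $2^{-j-1}$-dense subset of the closed ball of
radius $2^{-j}$. Each $x$ with $|x|\le2^{-k}$ is a sum $\sum_{j\ge k}s_j$
with $s_j\in S_j$. The disjoint union of the $S_j$ is a null family. Write
its image as $(f_j(s))_{j\in\N,\,s\in S_j}$, with $f_j(0)=0$.

For $s\in\prod_jS_j$, the tails $x_j=\sum_{i\ge j}s_i$ form a null sequence
with $x_j=s_j+x_{j+1}$. So $(\varphi x)_j=f_j(s_j)+(\varphi x)_{j+1}$ for
large $j$, and $F(s)=\sum_jf_j(s_j)$ converges. The convergence is uniform
in $s$. Otherwise we could paste together disjoint blocks whose sums avoid
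a fixed zero-neighborhood, and obtain a divergent series. Hence $F$ is
continuous.

Let $T_j$ be the finite set of sums $\sum_{i<j}(s_i+s'_i-s''_i)$ of norm at
most $6\cdot2^{-j}$. These sets also form a null family. Write its image as
$(g_j(t))$, with $g_j(0)=0$. For each $j$ there are finitely many true
relations $t'=t+a+a'-a''$ with $t\in T_j$, $t'\in T_{j+1}$ and
$a,a',a''\in S_j$. Choose $k$ such that all of them are preserved for
$j\ge k$. Suppose $s,s',s''$ vanish below $k$ and
$\sum s_j+\sum s'_j=\sum s''_j$. Then $t_j=\sum_{i<j}(s_i+s'_i-s''_i)$ lies
in $T_j$, and
\[
 \sum_{i<j}\bigl(f_i(s_i)+f_i(s'_i)-f_i(s''_i)\bigr)=g_j(t_j)
 \longrightarrow0.
\]
Thus $f(\sum_{j\ge k}s_j)=F(s)$ is well defined and additive on a
zero-neighborhood. It is continuous because summation on the compact space
$\prod_{j\ge k}S_j$ is a quotient map onto its image.

Finally, let $w$ be null. For large $n$, write $w_n=\sum_{j\ge k_n}s_{n,j}$
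with $k_n\to\infty$. The tails $x_{n,j}$, $j\ge k_n$, form one null family.
Almost all of the relations $w_n=x_{n,k_n}$ and
$x_{n,j}=s_{n,j}+x_{n,j+1}$ are preserved. So for almost all $n$, every
relation with first index $n$ is preserved. Summing over $j$ gives
$(\varphi w)_n=f(w_n)$.
\end{proof}

\begin{proposition}\label{prop:allnull}
There is an $R$-linear bijection $\varphi:N(X)\to N(Y)$, unique up to sign,
with $\Phi[w]=[\varphi w]$ for all $w\in N(X)$. It satisfies
$\varphi N(a)=N(\Phi a)$ for all $a\in L(X)$.
\end{proposition}

\begin{proof}
We begin with a cancellation rule. Let $g$ be a local homomorphism from
$X_0$ to a compact group, let $b=[S]$ be small, and suppose that
$e\le b\vee[g(z)]$ for comeager many $z$ in a ball about zero in
$c_0(X_0)$. Then $e\le b$. Otherwise there is $x\in N(e)\setminus N(b)$. For
each $k$, the set of $z$ such that $|x_n|_{S\cup g(z)}>k$ for some $n\ge k$
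is open. It contains all finitely supported $z$ in the ball, so it is
dense there. Baire's theorem gives a contradiction.

Take $\varphi$ from Proposition~\ref{prop:phi}, and let $f:X_0\to Y$ induce
it on $N(X_0)$. Given $w$, both $z$ and $w+z$ are generic for comeager many
$z$. For these $z$ near zero,
\[
 \Phi([w]\vee[z])=[\varphi w]\vee[f(z)].
\]
Cancellation in $Y$ gives $\Phi[w]\le[\varphi w]$, and cancellation in $X$
gives $\Phi^{-1}[\varphi w]\le[w]$.

Suppose next that $\psi:N(X)\to N(X)$ is $R$-linear and $[\psi w]=[w]$ for
all $w$. For Kronecker $v$ we have $\psi v=vr_v$, and $r_v=r_{v+v'}=r_{v'}$
for Kronecker pairs. By Lemma~\ref{lem:generic}, $\psi$ is right
multiplication by a single $r\in R$. Linearity makes $r$ central, hence an
integer, and $[vr]=[v]$ forces $r=\pm1$.

Apply this, in $X$ and in $Y$, to the composites of $\varphi$ with the
corresponding map for $\Phi^{-1}$. Bijectivity and uniqueness follow. The
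last assertion is then immediate.
\end{proof}

\subsection{Arbitrary weight}

\begin{lemma}\label{lem:product}
Let $P\cong\prod_{i\in I}X_i^\N$ be a closed subgroup of $X$, with all $X_i$
compact and metrizable. On $N(P)$, the map $\varphi$ of
Proposition~\ref{prop:allnull} is induced by a local homomorphism.
\end{lemma}

\begin{proof}
Write $P=\prod_iP_i$, where $P_i=Q_i\times Q_i$ and $Q_i=X_i^\N$. Let $s$ be
the backward shift on each $Q_i$. Let $K_1,\dots,K_4\le P$ consist of the
elements of the forms $(x,0)$, $(0,x)$, $(x,x)$ and $(sx,x)$, respectively,
and write $\Phi[K_l]=[S_l]$.

For countable $J\subseteq I$, Lemma~\ref{lem:integrate} gives a local
homomorphism $f_J$ on $P_J$ inducing $\varphi$. These are compatible near
zero. By Lemma~\ref{lem:test}(b), $f_J$ maps a zero-neighborhood of
$K_l\cap P_J$ into some $B_k(S_l)$. One $k$ works for all $J$, since a
countable union of countable sets is countable. As
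$K_2\cap K_3=K_1\cap K_4=0$, the sets
\[
 B_{2k}(S_2)\cap B_{2k}(S_3),\qquad B_{2k}(S_1)\cap B_{2k}(S_4)
\]
are finite. Choose a zero-neighborhood $O$ in $Y$ such that $O-O$ meets
them only in zero.

Call a continuous homomorphism $P_i\to Y$ \emph{regular} if it induces
$\varphi$, has image in $O$, and maps each $K_l\cap P_i$ into $B_k(S_l)$.
For each $i$ there is at most one. Indeed, the difference $\delta$ of two
vanishes near zero, and the choice of $O$ gives
\[
 \delta(x,0)=0\ \Longrightarrow\ \delta(0,x)=0
 \ \Longrightarrow\ \delta(sx,0)=0.
\]
Every element of $Q_i$ has the form $s^nx$ with $x$ arbitrarily close to
zero, so $\delta=0$.

For countable $J$, the restriction of $f_J$ to $P_i$ is regular for almost
all $i\in J$. Hence a regular map $h_i$ exists for all $i$ outside a finite
set $I_0$, and each $f_J$ extends $h_i$ for almost all $i\in J$. Each
character of $Y$ annihilates almost all $h_i(P_i)$, since this holds
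within each countable $J$ by continuity of $f_J$. So the $h_i$ define a
continuous homomorphism $h:P_{I\setminus I_0}\to Y$. The local homomorphism
$f=f_{I_0}+h$ agrees with every $f_J$ near zero.

Let $J\supseteq I_0$ be countable, and put $H_J=h(P_{I\setminus J})$. Apply
Lemma~\ref{lem:test}(b) to the inclusion of $P_{I\setminus J}$ and the
element $\Phi^{-1}[H_J]$. It gives $\Phi[P_{I\setminus J}]\le[H_J]$. For
$w\in N(P)$, decomposing $w$ along $J$ now shows that $z=\varphi w-f(w)$
lies in $N(H_J)$. Choose countably many characters of $Y$ that detect all
nonzero terms of $z$, and take $J$ so large that they annihilate $H_J$.
Then $z=^*0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:rigid}]
By Proposition~\ref{prop:easy}, we may consider $\Phi:L(X)\to L(Y)$ with $X$
of infinite exponent. Take $\varphi$ from Proposition~\ref{prop:allnull}.
Let $Z$ be the direct product of the finitely many subgroups in
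Lemma~\ref{lem:decomp}, and let $\lambda:Z\to X$ be summation. By
Lemmas~\ref{lem:integrate} and~\ref{lem:product}, a local homomorphism
$Z\to Y$ induces $\varphi\lambda$. By Lemma~\ref{lem:test}(d), it vanishes
near zero on $\ker\lambda$. As $\lambda$ is open, it descends to a local
homomorphism $f:X\to Y$. Null sequences lift along $\lambda$, so $f$ induces
$\varphi$. In the same way $\varphi^{-1}$ is induced by a local homomorphism.
By Lemma~\ref{lem:test}(d), $f$ is a local isomorphism.

The automorphism $\Psi=f_*^{-1}\Phi$ satisfies $N(\Psi a)=N(a)$ for all $a$.
Lemma~\ref{lem:test}(c), applied to $\Psi[K]$ and $\Psi^{-1}[K]$, shows that
$\Psi$ fixes $[K]$ for every closed subgroup $K$. Hence
\begin{equation}\label{eq:final}
 N(\Psi a\vee[K])=N(a\vee[K])
\end{equation}
for all $a$ and $K$. These modules separate principal elements. Indeed, let
$[T]\not\le[S]$. By Lemma~\ref{lem:balls}, we can choose $\chi_k\in T-T$ and
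$d_k\in D$ recursively with
\[
 \norm{\chi_k(d_j)}\le1/k\quad(j<k),\qquad
 \norm{\chi_k(d_k)}>kq_S(d_k).
\]
Let $K$ be the annihilator of all the $d_k$. Then $(\chi_k)$ is null modulo
$K$, so there is a null sequence with $w_k\in\chi_k+K$. It lies in
$N([T]\vee[K])$. It does not lie in $N([S]\vee[K])$, since
$|w_k|_{S\cup K}>k$.

By \eqref{eq:final}, $\Psi$ fixes all principal elements, and so $\Phi=f_*$.
Uniqueness up to sign follows from Proposition~\ref{prop:allnull} and
Lemma~\ref{lem:test}(d).
\end{proof}

\section{The classification}\label{sec:class}

For groups of finite exponent we need two classical results. First, two
von Neumann regular rings that are $4\times4$ matrix rings are isomorphic
if their lattices of principal right ideals are isomorphic
\cite[Part II, Theorem 4.2]{vN}. Second, the nonzero proper ideals in the
endomorphism ring of a vector space of dimension $\aleph_\alpha$ are the
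sets of maps of rank less than $\aleph_\beta$, for $\beta\le\alpha$
\cite[Chapter IX]{Jacobson}.

\begin{proposition}\label{prop:bounded}
If $X$ and $Y$ have finite exponent and $L(X)\cong L(Y)$, then $X$ and $Y$
have isomorphic open subgroups.
\end{proposition}

\begin{proof}
By Pr\"ufer's theorem, $X=\prod_{p,k}\Z(p^k)^{\kappa(p,k)}$ with finitely
many nonzero cardinals $\kappa(p,k)$. Passing to open subgroups of $X$ and
$Y$, we may assume that all multiplicities are zero or infinite. We show
that the poset determines them. Let $n$ be the product of the primes
dividing either exponent.

By \eqref{eq:bounded}, the principal elements form the lattice $\Lambda(X)$
of closed subgroups modulo commensurability. For $K'\le K$, the interval
from $[K']$ to $[K]$ is $\Lambda(K/K')$. The lattice $\Lambda(K)$ is
complemented if and only if $nK$ is finite. Indeed, closed subgroups of
the socle $K[n]$ are direct summands of it. Conversely, $K[n]$ meets every
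infinite closed subgroup in an infinite set, so it has a complement in
$\Lambda(K)$ only when it is open.

Thus $[X[n]]$ is the greatest element with complemented lower interval.
Likewise, $[nK]$ is the least $c\le[K]$ for which the interval from $c$ to
$[K]$ is complemented. The poset therefore determines $\Lambda(V_k)$ for
each $k\ge1$, where
\[
 V_k=\frac{n^{k-1}X\cap X[n]}{n^kX\cap X[n]}
 \cong\prod_p\Z(p)^{\kappa(p,k)}.
\]
Let $A_k$ be the ring of continuous endomorphisms of $V_k$ modulo those with
finite image. It is regular, and it is a $4\times4$ matrix ring because
$V_k\cong V_k^4$. Taking images identifies its lattice of principal right
ideals with $\Lambda(V_k)$. So the poset determines $A_k$. The $p$-primary
factor of $A_k$ is zero if $\kappa(p,k)=0$. If $\kappa(p,k)=\aleph_\alpha$,
then by duality its proper ideals form a chain of order type $\alpha+1$.
This determines $\kappa(p,k)$.
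\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:class}]
Proposition~\ref{prop:easy} gives (iii)$\Leftrightarrow$(ii)$\Rightarrow$(i)
and reduces (i)$\Rightarrow$(ii) to compact duals. If either dual has
infinite exponent, use Theorem~\ref{main:rigid}. Otherwise use
Proposition~\ref{prop:bounded}.
\end{proof}

\section{Consequences for the basic groups}\label{sec:cons}

The posets in the next corollary all have cardinality and width
$2^{\mathfrak c}$ by \cite{Huang}, where $\mathfrak c=2^{\aleph_0}$.

\begin{corollary}
The posets $\C(\Z^n)$ and $\C(\Z(p^\infty)^n)$, for $n\ge1$ and $p$ prime, are
pairwise non-isomorphic. Their automorphism groups are
$\mathrm{GL}_n(\R)/\{\pm1\}$ and $\mathrm{GL}_n(\Q_p)/\{\pm1\}$, respectively.
\end{corollary}

\begin{proof}
The duals are $\T^n$ and $\Z_p^n$. Their rings of local endomorphisms are
$M_n(\R)$ and $M_n(\Q_p)$, which are pairwise non-isomorphic. Apply
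Theorems~\ref{main:class} and~\ref{main:rigid}.
\end{proof}

\begin{corollary}\label{cor:torsion}
Discrete torsion abelian groups $D$ and $E$ satisfy $\C(D)\cong\C(E)$ if and
only if $D/F\cong E/F'$ for some finite subgroups $F$ and $F'$.
\end{corollary}

\begin{proof}
The duals are profinite, so a local isomorphism between them restricts to
an isomorphism of open subgroups. Dualize and use
Theorem~\ref{main:class}.
\end{proof}

\begin{corollary}
There are $\mathfrak c$ countable discrete abelian groups whose compatible
posets all embed into one another but are pairwise non-isomorphic.
\end{corollary}

\begin{proof}
Take the groups $\bigoplus_{p\in A}\Z(p)$, where $A$ runs through an almost
disjoint family of $\mathfrak c$ infinite sets of primes. They have infinite
rank, so their posets embed into one another by \cite{ADMP15}.
Corollary~\ref{cor:torsion} distinguishes them.
\end{proof}

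\end{document}
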